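# Sharp gaps in martingales and asymptotically optimal coin tossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khorasgani, Maji and Mukherjee studied the largest expected jump $C_n(x)$ that a stopping time can be guaranteed to find in an $n$-step martingale going from $x$ to $\{0,1\}$. We determine $C_n(x)$ up to a factor $1+o(1)$, uniformly in $x$, and we find the second-order term for fixed $x$. We also prove that asymptotically the same gap can be collected from jumps of a single sign. This gives the optimal leading constants for coin tossing against one restart, one adaptive Byzantine corruption, and a two-party fail-stop adversary.

## 1. Introduction

An *$(n,x)$-martingale* is a martingale $(X_i,\mathcal F_i)_{i=0}^n$ with $\mathcal F_0$ trivial, $X_0=x$ and $X_n\in\{0,1\}$. Define
$$C_n(x)=\inf_X\ \sup_\tau\ \mathbb E|X_\tau-X_{\tau-1}|,$$
where $X$ ranges over $(n,x)$-martingales and $\tau$ over stopping times with values in $\{1,\dots,n\}$. Clearly $C_n(x)=C_n(1-x)$, and $C_n$ is nonincreasing in $n$.

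### Previous results

Cleve and Impagliazzo [CI] proved $C_n(1/2)\ge 1/(160\sqrt n)$. Khorasgani, Maji and Mukherjee [KMM] found an exact recursion for $C_n$ and deduced
$$\frac{2x(1-x)}{\sqrt{2n-1}}\le C_n(x)\le\sqrt{\frac{x(1-x)}n}.\tag{1}$$
To my knowledge, no better asymptotic lower bound was known. At $x=1/2$, (1) places $\sqrt n\,C_n$ between $0.353$ and $0.5$. The ratio of the two bounds is unbounded as $x\to0$.

Later work made the associated protocols efficient [KMMW]. It also used potential functions to extend bounds of the form $c\,x(1-x)/\sqrt n$ to other settings [KMW1, MW].

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put
$$z=\Phi^{-1}(x),\qquad I(x)=\varphi(z).$$
Mertens and Zamir [MZ] showed that the maximum of $\mathbb E\sum_i|X_i-X_{i-1}|$ over $[0,1]$-valued martingales started at a fixed $x$ is $(1+o(1))\sqrt n\,I(x)$. In the extremal martingale of [KMM], every step has expected size $C_n(x)$. Together these facts give $\limsup\sqrt n\,C_n(x)\le I(x)$ for fixed $x$, but no lower bound.

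### New results

Logarithms are natural, and constants in $O(\cdot)$ are absolute.

**Theorem 1.**

(a) For all $n\ge1$, $x\in(0,1)$ and $L>0$,
$$C_n(x)\ge\frac{I(x)-\varphi(L)}{\sqrt n+L}.$$

(b) As $n\to\infty$, uniformly for $|z|\le n^{1/4}$,
$$C_n(x)=\frac{I(x)}{\sqrt n}\left(1-\frac{\log n}{6n}-\frac{z^2}{4n}+O\Big(\frac1n+\frac{z^4}{n^{6/5}}\Big)\right).$$

(c) As $n\to\infty$, uniformly for all $0<x\le1/2$,
$$C_n(x)=\big(1+O(n^{-1/5})\big)G_n(x),\qquad G_n(x):=x\sqrt{1-\exp\Big(-\frac{I(x)^2}{nx^2}\Big)}.$$

In particular,
$$C_n(1/2)=\frac1{\sqrt{2\pi n}}\Big(1-\frac{\log n}{6n}+O(1/n)\Big).$$
For $x\le1/2$ the order of $C_n(x)$ is $x\sqrt{\min\{1,\log(1/x)/n\}}$. So neither side of (1) has the right order for small $x$.

The next theorem moves the absolute value outside the expectation. The averaging argument of [KMM] loses a factor 2 in this step. Put
$$\rho=\rho(n,x)=n^{-1/2}\log^{3/2}\big(\sqrt n/I(x)\big).$$

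**Theorem 2.** Every $(n,x)$-martingale with $0<x<1$ has a stopping time $\tau\in\{1,\dots,n,\infty\}$ with
$$\big|\mathbb E[(X_\tau-X_{\tau-1})\mathbf 1_{\tau<\infty}]\big|\ge(1-O(\rho))\frac{I(x)}{\sqrt n}.$$

If $\log\frac1{x(1-x)}=o(n^{1/3})$, the right side is $(1-o(1))C_n(x)$, which is best possible.

Now consider $n$-message coin-tossing protocols whose honest output is 1 with probability $x$. The *insecurity* of a protocol is the largest change in this probability that a computationally unbounded adversary can cause. We treat three models.

* **Restart.** Each of $n$ processors broadcasts one message in turn, and the output is a function of the transcript. Once, just after seeing a message, the adversary may have it resampled.
* **Byzantine.** The protocols are the same, with arbitrary finite alphabets. Once, just before a message is sent, the adversary may set it to any value of positive conditional probability.
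* **Fail-stop.** Two parties with independent private randomness alternate messages and, when honest, output the same bit. One party, fixed in advance, may halt after computing a message instead of sending it. The other party must still output a bit.

**Theorem 3.** Fix $x\in(0,1)$. The least possible insecurity is
$$(1+o(1))\frac{I(x)}{\sqrt n}\quad\text{in the restart and Byzantine models},$$
$$(1+o(1))\frac{I(x)}{\sqrt{2n}}\quad\text{in the fail-stop model}.$$
In the first two models, the majority of suitably biased bits attains this value.

At $x=1/2$, the comparison for $\sqrt n$ times the optimal insecurity is as follows.

| Model | Earlier result | Limit proved here |
|---|---|---|
| Restart | at least $0.176$ [KMM] | $1/\sqrt{2\pi}\approx0.399$ |
| Byzantine | majority is optimal within a factor 2 [KMW2] | $1/\sqrt{2\pi}\approx0.399$ |
| Fail-stop | asymptotically at least $0.029$ [KMM]; see also [KMW1] | $1/(2\sqrt\pi)\approx0.282$ |

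Against Byzantine corruptions, majority was also known to be optimal when every message is a uniform bit [LLS]. For general protocols, the number of corruptions it tolerates is optimal up to polylogarithmic factors [HK].

**A correction.** It is asserted in [KMM, §4.1] that their protocol has restart insecurity at most $C_n(x)/2$, and hence needs only 40% as many processors as majority. This is incompatible with Theorem 3. Section 6.3 shows that its insecurity is exactly $(1-2^{-n})C_n(x)$. The results of [KMM] that we use are not affected.

**Sources of ideas.** Comparing $C_n$ with explicit curves through the recursion is the method of [KMM]. Quadratic potentials for stopping problems appear in [KMW1, MW]. The use of $II''=-1$ in Section 5 is inspired by the proofs of Gaussian isoperimetry by Bobkov [B] and Barthe and Maurey [BM].

## 2. Preliminaries

We have $I'(x)=-z$ and $II''=-1$. For $x\le1/2$, the standard Gaussian tail estimates give $x\le e^{-z^2/2}$ and $I(x)/x\asymp1+|z|$. They also give
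$$\frac{I(x)^2}{x^2}=2\log(1/x)\,\big(1+O(z^{-2}\log|z|)\big)\qquad(z\to-\infty).\tag{2}$$

Set $C_0=0$ on $\{0,1\}$ and $C_0=\infty$ on $(0,1)$. We use the recursion of [KMM, Theorem 1 and §3.1] in its dynamic-programming form:
$$C_{n+1}(x)=\inf_Y\ \mathbb E\max\{|Y-x|,\ C_n(Y)\}.\tag{3}$$
Here $Y$ ranges over $[0,1]$-valued random variables of mean $x$.

**Lemma 4.** Let $0<x<1$ and $y_-<x<y_+$. Suppose that $\ell$ is affine, that $\ell(y_\pm)\le|y_\pm-x|$, and that $\ell\le C_n$ on $[y_-,y_+]\cap[0,1]$. Then $C_{n+1}(x)\ge\ell(x)$.

*Proof.* We may assume $\ell(x)>0$. The function $|y-x|-\ell(y)$ is affine on each side of $x$, negative at $x$, and nonnegative at $y_\pm$. It is therefore nonnegative outside $[y_-,y_+]$. Thus $\max\{|y-x|,C_n(y)\}\ge\ell(y)$ on all of $[0,1]$. Now apply (3). ∎

## 3. Small starting values

For $\theta>0$ and $\gamma=\tanh\theta$, put
$$\Lambda(s)=\tfrac12\big[(1+\gamma)^{-s}+(1-\gamma)^{-s}\big]=(\cosh\theta)^s\cosh(s\theta).$$

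**Lemma 5.** For $n\ge1$, $0<x\le1$ and $s>0$,
$$\gamma\big(x-\Lambda(s)^nx^{1+s}\big)\le C_n(x)\le\gamma x+4\Lambda(-s)^nx^{1-s}.$$

*Proof.* Since $\Lambda(s)\ge1$, both bounds hold at $x=1$. For $x<1$, let $Y$ take the values
$$y_-=\frac x{1+\gamma},\qquad y_+=\frac x{1-\gamma}$$
with probabilities $(1+\gamma)/2$ and $(1-\gamma)/2$ respectively. Then
$$\mathbb EY=x,\qquad|Y-x|=\gamma Y,\qquad\mathbb EY^{1\pm s}=\Lambda(\pm s)x^{1\pm s}.$$

*Lower bound.* Call the claimed bound $g_n$. It is concave on $[0,\infty)$, it vanishes at 0, and $g_0\le C_0$. Suppose $g_n\le C_n$. The chord $\ell$ of $g_n$ over $[y_-,y_+]$ satisfies the hypotheses of Lemma 4, because $g_n(y_\pm)\le\gamma y_\pm=|y_\pm-x|$. Hence $C_{n+1}(x)\ge\mathbb Eg_n(Y)=g_{n+1}(x)$.

*Upper bound.* The case $n=1$ follows from $C_1(x)=2x(1-x)$ and $\Lambda(-s)\ge1/2$. For the inductive step, if $y_+\le1$, substitute $Y$ in (3).

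If $y_+>1$, use instead the law on $\{y_-,1\}$ with mean $x$. Its mass at $y_-$ is at most $(1+\gamma)/2$, and the maximum in (3) at the point 1 equals $1-x<\gamma$. Therefore
$$C_{n+1}(x)\le\gamma x+4\Lambda(-s)^n\,\frac{1+\gamma}2\,y_-^{1-s}\le\gamma x+4\Lambda(-s)^n\,\mathbb EY^{1-s},$$
as required. ∎

**Proposition 6.** Uniformly for $z\le-\frac12n^{1/4}$, we have $C_n(x)=(1+O(n^{-2/9}))G_n(x)$.

*Proof.* Here $\lambda:=\log(1/x)\ge\sqrt n/8$. Define $\theta_0>0$ by $n\log\cosh\theta_0=\lambda$, and let
$$\gamma_0=\tanh\theta_0=\sqrt{1-e^{-2\lambda/n}}.$$
Then $n\gamma_0^2\ge\sqrt n/8$.

Let $\delta=n^{-2/9}$. We apply Lemma 5 with $\theta=(1-\delta)\theta_0$ for the lower bound and $\theta=(1+\delta)\theta_0$ for the upper bound. In both cases, convexity of $\log\cosh$ and concavity of $\tanh$ on $[0,\infty)$ give
$$|\gamma-\gamma_0|\le\delta\gamma_0,\qquad d:=|n\log\cosh\theta-\lambda|\ge\delta\lambda\ge\delta n\theta_0\gamma_0/2.$$

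Take $s=d/(n\theta^2)$ and use $\cosh u\le e^{u^2/2}$. The quantity $x^s\Lambda(s)^n$ in the first case, and $x^{-s}\Lambda(-s)^n$ in the second, is at most
$$e^{-sd+ns^2\theta^2/2}=e^{-d^2/(2n\theta^2)}\le e^{-\delta^2n\gamma_0^2/32}\le e^{-n^{1/18}/256}.$$
This is $o(\delta\gamma_0)$, so $C_n(x)=(1+O(\delta))x\gamma_0$.

Finally, $1-e^{-u}$ is increasing and concave and vanishes at 0, so it does not amplify relative errors. By (2), $x\gamma_0=(1+O(n^{-1/2}\log n))G_n(x)$. ∎

Expanding the exponential in $G_n$ gives
$$G_n(x)=\big(1+O(n^{-1/2})\big)\frac{I(x)}{\sqrt n}\qquad(-2n^{1/4}\le z\le0).\tag{4}$$
By Proposition 6 and symmetry, it follows that
$$C_n(x)=\big(1+O(n^{-2/9})\big)\frac{I(x)}{\sqrt n}\qquad\big(\tfrac12n^{1/4}\le|z|\le2n^{1/4}\big).\tag{5}$$

## 4. The central range

We trap $C_n$ between two barriers, using (5) as a boundary condition. For a sign $\sigma\in\{+,-\}$, read as $\pm1$, define
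$$w_t^\sigma(z)=-\frac{\log t}{6t}-\frac{z^2}{4t}+\sigma\,\frac{z^4-60}{t^{6/5}},\qquad f_t^\sigma(x)=\frac{I(x)}{\sqrt t}\big(1+w_t^\sigma(z)\big).$$
Let $\mathcal R_t=\{x:|z|\le2t^{1/4}\}$.

**Lemma 7.** Let $t$ be sufficiently large, let $|z|\le t^{1/4}$, and fix $\sigma$. There are points $y_-<x<y_+$ in $\mathcal R_t$ such that:

1. $f_t^\sigma$ is concave on $[y_-,y_+]$, and $f_t^\sigma(y_\pm)=|y_\pm-x|$;
2. the chord $\ell$ of $f_t^\sigma$ over this interval satisfies $\sigma\big(f_{t+1}^\sigma(x)-\ell(x)\big)\ge0$.

*Proof.* Write $w=w_t^\sigma$ and set
$$\varepsilon=t^{-1/2},\qquad\zeta=1+|z|,\qquad\omega=\zeta^2t^{-7/10},\qquad\mathcal E=\omega^2/t=\zeta^4t^{-12/5}.$$
Then $\zeta\varepsilon$ and $\omega$ tend to 0 uniformly. Both $\zeta^3\varepsilon^5$ and $\omega\zeta^2t^{-2}$ are $O(\mathcal E)$.

Let $r(\xi)=w(\xi)+\xi w'(\xi)-w''(\xi)$. On $[z-1,z+1]$, the polynomials $w$ and $r$ and all their derivatives are $O(\omega)$.

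*Step 1: rescaling.* For $|u|\le2\varepsilon$ put
$$\xi(u)=\Phi^{-1}(x+uI(x)),\qquad\psi(u)=\frac{\varphi(\xi(u))}{\varphi(z)},\qquad\Psi(u)=\psi(u)\big(1+w(\xi(u))\big).$$
We have $\varphi(z+v)/\varphi(z)=1+o(1)$ for $|v|\le3\varepsilon$. Hence $\xi(u)$ is well defined, $|\xi(u)-z|\le3\varepsilon$, and both $\psi$ and $\Psi$ are $1+o(1)$. By construction,
$$f_t^\sigma(x+uI(x))=\varepsilon I(x)\Psi(u).$$

From $\xi'=1/\psi$ and $\psi'=-\xi$ we get
$$\Psi'=w'-\xi(1+w),\qquad\Psi''=-\frac{1+r}\psi<0,\qquad\Psi'''=-\frac{r'+\xi(1+r)}{\psi^2},$$
with $w$, $r$ and their derivatives evaluated at $\xi$. Two more differentiations give $\Psi^{(4)}(0)=-(1+2z^2)+O(\omega\zeta^2)$ and $\Psi^{(5)}=O(\zeta^3)$.

From now on $w$ and $r$ are evaluated at $z$. We have shown that $\Psi(u)=\sum_{j=0}^4a_ju^j+O(\zeta^3|u|^5)$, where
$$a_0=1+w,\qquad a_1=-z+O(\omega\zeta),\qquad a_2=-\frac{1+r}2,$$
$$a_3=-\frac z6+O(\omega\zeta),\qquad a_4=-\frac{1+2z^2}{24}+O(\omega\zeta^2).$$

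*Step 2: the chord.* By the intermediate value theorem there are $u_\pm\in(\varepsilon/2,2\varepsilon)$ with
$$u_\pm=\varepsilon\Psi(\pm u_\pm).\tag{6}$$
The points $y_\pm=x\pm u_\pm I(x)$ lie in $\mathcal R_t$ and satisfy assertion 1. Moreover $\ell(x)=I(x)H$, where $H$ is the harmonic mean of $u_+$ and $u_-$.

Iterating (6) gives
$$u_\pm=\varepsilon a_0\big[1\pm\varepsilon a_1+\varepsilon^2(a_1^2+a_0a_2)+O(\zeta^3\varepsilon^3)\big].$$
Divide (6) by $u_\pm$ and average over the two signs. The $a_1$ terms cancel, leaving
$$1=\frac{\varepsilon a_0}H+\frac\varepsilon2\big[a_2(u_++u_-)+a_3(u_+^2-u_-^2)+a_4(u_+^3+u_-^3)\big]+O(\zeta^3\varepsilon^5).$$
Substituting the expansion of $u_\pm$ yields
$$\frac{\varepsilon a_0}H=1-\varepsilon^2a_0a_2-\varepsilon^4\big[a_0a_2(a_1^2+a_0a_2)+2a_0^2a_1a_3+a_0^3a_4\big]+O(\mathcal E).$$
Up to $O(\omega\zeta^2)$, the last bracket equals
$$-\frac{z^2}2+\frac14+\frac{z^2}3-\frac{1+2z^2}{24}=\frac{5-6z^2}{24}.$$
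Also $-a_0a_2=(1+w+r)/2+O(\omega^2)$, and $\sqrt{1+1/t}=1+\frac1{2t}-\frac1{8t^2}+O(t^{-3})$. Consequently
$$\frac{\varepsilon a_0}H=\sqrt{1+1/t}+q+O(\mathcal E),\qquad q:=\frac{w+r}{2t}+\frac{3z^2-1}{12t^2}.$$
Since $q=O(\omega/t)$, solving for $H$ gives
$$\sqrt{t+1}\,H=1+w-q+O(\mathcal E).$$

*Step 3: comparison.* We have $w_{t+1}^\sigma=w+\partial_tw+O(\omega/t^2)$. Writing $v=tw$, we obtain
$$\frac{\sqrt{t+1}}{I(x)}\big(f_{t+1}^\sigma(x)-\ell(x)\big)=\partial_tw+q+O(\mathcal E)=\frac1{t^2}\Big[t\,\partial_tv+\frac{zv'-v''}2+\frac{3z^2-1}{12}\Big]+O(\mathcal E).$$
Here $v=-\frac16\log t-\frac14z^2+\sigma t^{-1/5}(z^4-60)$. The first two terms of $v$ contribute $-\frac16-\frac{z^2}4+\frac14$ to the bracket, which cancels $(3z^2-1)/12$. The right side is therefore
$$\sigma t^{-11/5}\Big(\frac95z^4-6z^2+12\Big)+O(\zeta^4t^{-12/5}).$$
The polynomial equals $(z^2-3)^2+\frac45z^4+3$, which is at least a positive constant times $\zeta^4$. Assertion 2 follows for large $t$. ∎

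**Proof of Theorem 1(b).** We show that there are integers $t_0$ and $K\ge0$ such that, for all integers $t\ge t_0$,
$$f_t^-\le C_{t-t_0+1}\quad\text{and}\quad C_{t+K}\le f_t^+\qquad\text{on }\mathcal R_t.\tag{7}$$

Take $t_0$ large. On $\mathcal R_{t_0}$ we have $f_{t_0}^-\le2I/\sqrt{t_0}$, whereas $C_1(x)=2x(1-x)\ge c\,I(x)\,t_0^{-1/4}$ for an absolute $c>0$. This gives the first inequality at $t=t_0$. The function $f_{t_0}^+$ has a positive minimum on $\mathcal R_{t_0}$, so by (1) the second inequality holds at $t=t_0$ for some $K$.

Assume (7) for $t$, and let $x\in\mathcal R_{t+1}$. The required size of $t_0$ in the following two cases does not depend on $K$.

* If $|z|\le t^{1/4}$, apply Lemma 7. For $\sigma=-$, Lemma 4 gives the first inequality at $t+1$. For $\sigma=+$, substituting the law on $\{y_-,y_+\}$ with mean $x$ into (3) gives the second.
* If $|z|>t^{1/4}$, then $\sigma w_{t+1}^\sigma(z)\ge\frac12t^{-1/5}$. Since $2/9>1/5$, (5) gives $f_{t+1}^-(x)\le C_{t+1}(x)\le f_{t+1}^+(x)$. Both inequalities follow, because $C_{t+1+K}\le C_{t+1}\le C_{t+2-t_0}$.

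This proves (7). Hence $f_{n+t_0-1}^-\le C_n\le f_{n-K}^+$ for large $n$ and $|z|\le n^{1/4}$. A bounded shift of $t$ changes either barrier by a factor $1+O(1/n)$, which proves (b). ∎

**Proof of Theorem 1(c).** For $-n^{1/4}\le z\le0$, combine (b) with (4). For smaller $z$, use Proposition 6. ∎

## 5. Signed gaps

This section does not use the recursion. We write $\mathbb E_i$ for conditional expectation given $\mathcal F_i$, and we set $0/0=0$. A sequence $(U_i)$ is *predictable* if each $U_i$ is $\mathcal F_{i-1}$-measurable.

The *Snell envelope* of an adapted reward sequence with values in $[0,1]$ is the least supermartingale dominating it. It takes values in $[0,1]$, and its initial value is the maximum expected reward over stopping times.

### 5.1 A weighted inequality

**Proposition 8.** Let $X$ be an $(n,x)$-martingale and let $U_i\in[0,1]$ be predictable. Let $M$ and $S$ be nonnegative supermartingales with $|X_i-U_i|\le M_i\le S_i$ for $1\le i\le n$. Then, for every $L>0$,
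$$I(x)\le\varphi(L)+LM_0+\Bigg(S_0\sum_{i=1}^n\mathbb E\frac{(X_i-U_i)^2}{S_i}\Bigg)^{1/2}.$$

*Proof.* We may assume that $S$ is bounded away from 0, by adding a constant and then letting it tend to 0. Put $\alpha=\Phi(-L)$ and
$$J(y)=I(\alpha+(1-2\alpha)y)-\varphi(L).$$
On $[0,1]$ the function $J$ is smooth, nonnegative and concave. It satisfies
$$J(0)=J(1)=0,\qquad|J'|\le L,\qquad J|J''|\le1,\qquad J\ge I-\varphi(L).$$
The last property holds because $\alpha+(1-2\alpha)y$ lies between $y$ and $1/2$.

Let $\ell_u(y)=J(u)+J'(u)(y-u)$. We claim that if $u,y\in[0,1]$ and $|y-u|\le m$, then
$$(\ell_u(y)-Lm)_+^2\le(J(y)-Lm)_+^2+(y-u)^2.\tag{8}$$
Indeed, for $v$ between $y$ and $u$ we have $(\ell_v(y)-Lm)_+\le J(v)$. Hence
$$\big|\partial_v(\ell_v(y)-Lm)_+^2\big|\le2J(v)\,|J''(v)|\,|y-v|\le2|y-v|.$$
Integrating from $v=y$ to $v=u$ proves (8).

Set $N_i=(J(X_i)-LM_i)_+$ and $Y_i=(\ell_{U_i}(X_i)-LM_i)_+$. By Jensen's inequality and the concavity of $J$,
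$$\mathbb E_{i-1}Y_i\ge(\ell_{U_i}(X_{i-1})-LM_{i-1})_+\ge N_{i-1}.$$
Cauchy–Schwarz, the inequality $\mathbb E_{i-1}S_i\le S_{i-1}$, and (8) now give
$$\frac{N_{i-1}^2}{S_{i-1}}\le\mathbb E_{i-1}\frac{Y_i^2}{S_i}\le\mathbb E_{i-1}\frac{N_i^2+(X_i-U_i)^2}{S_i}.$$
Take expectations and sum over $i$. Since $N_n=0$ and $N_0\ge I(x)-\varphi(L)-LM_0$, the result follows. ∎

**Proof of Theorem 1(a).** Take $U_i=X_{i-1}$. Let $M=S$ be the Snell envelope of $|X_i-X_{i-1}|$, with reward 0 at time 0. Each term of the sum in Proposition 8 is at most $\mathbb ES_i\le S_0$. Thus $I(x)\le\varphi(L)+(L+\sqrt n)S_0$, and $S_0=\sup_\tau\mathbb E|X_\tau-X_{\tau-1}|$. ∎

### 5.2 A general one-sided inequality

Let $\eta(b)=b\log(e/b)$, with $\eta(0)=0$. This function is increasing on $[0,1]$. For a sequence $Z$, write $\widehat Z_i=\max(Z_{i-1},Z_i)$.

**Lemma 9.** A supermartingale $Z$ with values in $[0,1]$ and $Z_0=b$ satisfies
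$$\mathbb E\max_iZ_i\le\eta(b),\qquad\sum_i\mathbb E\frac{(Z_i-Z_{i-1})^2}{\widehat Z_i}\le2\eta(b).$$

*Proof.* For the first bound, integrate the maximal inequality $\Pr(\max_iZ_i\ge u)\le\min(1,b/u)$ over $u\in[0,1]$.

For the second, we have $\eta''(u)=-1/u$. Taylor's theorem gives, when $Z_{i-1}>0$,
$$\frac{(Z_i-Z_{i-1})^2}{2\widehat Z_i}\le\eta(Z_{i-1})-\eta(Z_i)+\eta'(Z_{i-1})(Z_i-Z_{i-1}).$$
The last term has nonpositive conditional expectation. When $Z_{i-1}=0$, also $Z_i=0$ almost surely. Take expectations and sum. ∎

The next theorem allows the rounds to be divided among several adversaries. It also allows jumps to be measured from any predictable reference point.

**Theorem 10.** Let $X$ be an $(n,x)$-martingale, let $(D_i)$ be predictable, and let $P_1,\dots,P_k$ partition $\{1,\dots,n\}$. Let $Z^{j,+}$ and $Z^{j,-}$ be $[0,1]$-valued supermartingales with initial values $\beta_j^+$ and $\beta_j^-$. Suppose that
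$$-\widehat Z_i^{j,-}\le X_i-D_i\le\widehat Z_i^{j,+}\qquad(i\in P_j).$$
Put $\Gamma=\sum_j\big(\eta(\beta_j^+)+\eta(\beta_j^-)\big)$. Then, for every $L>0$,
$$W:=\sum_j\sqrt{|P_j|}\;\frac{\beta_j^++\beta_j^-}2\ \ge\ I(x)-\varphi(L)-(L+1)\Gamma.$$

*Proof.* Define
$$A_i^j=\frac{Z_i^{j,+}+Z_i^{j,-}}2,\qquad M_i=\mathbb E_i\sum_{j,\pm}\ \max_{0\le l\le n}Z_l^{j,\pm},\qquad S_i=M_i+\sum_j\sqrt{|P_j|}\,A_i^j.$$
These are supermartingales. By Lemma 9, $M_0\le\Gamma$ and $S_0\le W+\Gamma$.

Fix $i\in P_j$, drop the superscript $j$, and let $e^\pm=|Z_i^\pm-Z_{i-1}^\pm|$. Let $U_i$ be the point of $[0,1]$ nearest to the predictable quantity
$$U_i'=D_i+\tfrac12(Z_{i-1}^+-Z_{i-1}^-).$$
Then $|X_i-U_i|\le|X_i-U_i'|$. The hypothesis gives
$$\pm(X_i-U_i')\le\widehat Z_i^\pm-\tfrac12Z_{i-1}^\pm+\tfrac12Z_{i-1}^\mp=\tfrac12\big(Z_i^\pm+e^\pm+Z_{i-1}^\mp\big).$$
The two forms of this bound yield, respectively,
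$$|X_i-U_i|\le\widehat Z_i^++\widehat Z_i^-\le M_i,\qquad|X_i-U_i|\le A_i+\tfrac12e^++\tfrac12e^-.$$

Since $S_i\ge\sqrt{|P_j|}\,A_i+\widehat Z_i^++\widehat Z_i^-$, Cauchy–Schwarz gives
$$\frac{(X_i-U_i)^2}{S_i}\le\frac{A_i}{\sqrt{|P_j|}}+\frac{(e^+)^2}{4\widehat Z_i^+}+\frac{(e^-)^2}{4\widehat Z_i^-}.$$
Take expectations and sum over all $i$. By $\mathbb EA_i^j\le A_0^j$ and Lemma 9, the total is at most $W+\Gamma/2$. Proposition 8 now gives $I(x)\le\varphi(L)+L\Gamma+W+\Gamma$. ∎

**Corollary 11.** If $k\le2$ in Theorem 10, then
$$\beta:=\max_{j,\pm}\beta_j^\pm\ge(1-O(\rho))\frac{I(x)}{\sum_j\sqrt{|P_j|}}.$$

*Proof.* Let $b=I(x)/\sqrt n<0.4$. Since $\sum_j\sqrt{|P_j|}\ge\sqrt n$, we may assume $\beta\le b$. Then $\Gamma\le4\eta(b)$. With $L=\sqrt{2\log(1/b)}$,
$$\varphi(L)+(L+1)\Gamma=O\big(b\log^{3/2}(1/b)\big)=O(\rho\,I(x)).$$
Finally, $W\le\beta\sum_j\sqrt{|P_j|}$. ∎

**Proof of Theorem 2.** Take $k=1$ and $D_i=X_{i-1}$. Let $Z^\pm$ be the Snell envelope of $(\pm(X_i-X_{i-1}))_+$, with reward 0 at time 0. Take an optimal stopping time and replace it by $\infty$ whenever its reward is zero. The resulting $\tau$ satisfies
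$$Z_0^\pm=\pm\mathbb E[(X_\tau-X_{\tau-1})\mathbf 1_{\tau<\infty}].$$
Apply Corollary 11. ∎

## 6. Coin tossing

Let $\mathcal F_i$ be generated by the first $i$ messages of an honest execution. Let $X_i$ be the conditional probability of output 1 given $\mathcal F_i$.

### 6.1 Lower bounds in Theorem 3

**Restart.** Restarting at time $\tau$ changes the output probability by $\mathbb E[(X_{\tau-1}-X_\tau)\mathbf 1_{\tau<\infty}]$. Apply Theorem 2.

**Byzantine.** Let $g_{i-1}^\pm$ be the largest value of $\pm(X_i-X_{i-1})$ over the possible $i$th messages, given $\mathcal F_{i-1}$. Put $g_n^\pm=0$, and let $Z^\pm$ be the Snell envelope of $g^\pm$. The adversary can change the output probability by $Z_0^+$ upwards, or by $Z_0^-$ downwards. Since $\pm(X_i-X_{i-1})\le Z_{i-1}^\pm$, Corollary 11 applies with $k=1$ and $D_i=X_{i-1}$.

**Fail-stop.** We follow the standard reduction of [CI]. Given any partial transcript, the two parties' random tapes are conditionally independent. Their final outputs are thus conditionally independent and equal, so $X_n\in\{0,1\}$.

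Let $d_i$ be the receiver's output if message $i$ is withheld. It is a function of the receiver's tape and the first $i-1$ messages. By conditional independence,
$$\mathbb E_id_i=\mathbb E_{i-1}d_i=:D_i.$$

Let $P_j$ be the set of rounds in which party $j$ speaks. That party can halt at any stopping time $\tau\in P_j\cup\{\infty\}$. Doing so changes the other party's output probability by $\mathbb E[(D_\tau-X_\tau)\mathbf 1_{\tau<\infty}]$.

Let $Z^{j,\pm}$ be the Snell envelope of $(\pm(X_i-D_i))_+\mathbf 1_{i\in P_j}$. As in the proof of Theorem 2, each initial value is achieved by an attack. Corollary 11 and $\sqrt{|P_1|}+\sqrt{|P_2|}\le\sqrt{2n}$ give insecurity at least $(1-O(\rho))I(x)/\sqrt{2n}$.

### 6.2 Matching protocols

Let $\kappa=\lceil n/2\rceil$, and choose $p$ so that $\Pr(\mathrm{Bin}(n,p)\ge\kappa)=x$. In the protocol $\Pi_n$, the processors send independent Bernoulli($p$) bits. The output is 1 if at least $\kappa$ of the bits are 1.

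The central limit theorem gives $p=\frac12+\frac{z+o(1)}{2\sqrt n}$. By Stirling's formula,
$$\Pr(\mathrm{Bin}(n',p)=\kappa')=(2+o(1))\frac{I(x)}{\sqrt n}\qquad\big(n'\in\{n-1,n\},\ \kappa'\in\{\kappa-1,\kappa\}\big).\tag{9}$$

**Restart.** Sample the $n$ bits and one replacement bit in advance. A restart can turn output 1 into 0 only if the original sum is $\kappa$ and the replacement is 0. It can turn 0 into 1 only if the sum is $\kappa-1$ and the replacement is 1. By (9), each event has probability $(1+o(1))I(x)/\sqrt n$.

**Byzantine.** The attacked position is chosen before its bit is seen. If no attack occurs, designate position $n$. The designated bit and the other $n-1$ bits are then independent Bernoulli($p$) variables. Changing the output in a given direction requires the other bits to sum to $\kappa-1$ and the designated bit to have one specified value. By (9), this has probability $(1+o(1))I(x)/\sqrt n$.

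**Fail-stop.** The first message is a fair bit that selects one party as *leader*. The parties then generate the $m=\lfloor n/2\rfloor-1$ bits of $\Pi_m$, using the bias $p$ of that protocol.

For bit $i$, the other party sends a uniform $u_i\in[0,1)$, and the leader replies with a uniform $v_i\in[0,1)$. The bit is 1 if $(u_i+v_i)\bmod1<p$. Unused messages are empty. If a party halts, the other finishes the protocol by simulating it with fresh randomness.

Condition on the choice of leader and on the corrupted party's entire tape. The $m$ bits are still independent Bernoulli($p$) variables. Halting therefore affects the output probability only if the corrupted party is the leader and withholds some $v_i$. This resamples bit $i$ and the unseen later bits, so it has the same effect as a restart in $\Pi_m$.

The corrupted party is the leader with probability $1/2$. The insecurity is therefore at most
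$$\tfrac12(1+o(1))\frac{I(x)}{\sqrt m}=(1+o(1))\frac{I(x)}{\sqrt{2n}}.$$
This completes the proof of Theorem 3. ∎

### 6.3 The exact insecurity of the protocol of [KMM]

With $n$ steps remaining, the extremal martingale of [KMM] moves from $x$ to $x\pm h_\pm$ with probabilities $p_\pm$. These satisfy $p_+h_+=p_-h_-=C_n(x)/2$. For $n\ge2$ they also satisfy $h_\pm=C_{n-1}(x\pm h_\pm)$.

We claim that the optimal expected upward jump is $(1-2^{-n})C_n(x)$. This is clear for $n=1$. For $n\ge2$, the inductive hypothesis shows that it is optimal to stop after a first step up and to continue after a first step down. The value is
$$p_+h_++(1-2^{1-n})p_-h_-=(1-2^{-n})C_n(x).$$
The same argument applies to downward jumps. So the restart insecurity of this protocol is exactly $(1-2^{-n})C_n(x)$.

For odd $n$, unbiased majority has restart insecurity
$$2^{-n-1}\binom n{(n+1)/2}=\frac{1+O(1/n)}{\sqrt{2\pi n}},$$
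since restarting the first 1 attains the bound of Section 6.2. By Theorem 1(b), the $n$-processor protocol of [KMM] at $x=1/2$ therefore matches majority with $n+\frac13\log n+O(1)$ processors.
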